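\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ques}[lem]{Question}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notn}[lem]{Notation}
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\block}{block}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\epsilon\varepsilon\let\phi\varphi
\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bN}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\schur}{\bullet}
\newcommand{\sd}{\mathbin{\triangle}}

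\title{Rounding Schur multipliers to idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\epsilon\in(0,\frac12)$ we identify the exact threshold
$\omega(\epsilon)$ with the following property: an integer matrix which is
entrywise within~$\epsilon$ of a Schur multiplier of norm less
than~$\omega(\epsilon)$ is a finite signed sum of contractive Schur
idempotents. The threshold is the value of a moment problem on~$[0,1]$, and
$\omega(\epsilon)\sim\frac4\pi\log\frac1\epsilon$. We also show that if a
real Schur multiplier has norm less than~$7$ and all its entries have modulus
at least~$1$, then its sign pattern is a Schur multiplier, and that this
fails at~$7$. Both results are cases of one theorem: if any rule for rounding
entries ever destroys the Schur multiplier property, then it does so, with no
increase in norm, for a radial kernel on the infinite hypercube. The same
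thresholds hold for normal masa bimodule maps and for the Fourier--Stieltjes
algebras of locally compact groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ and $Y$ be countable sets. A matrix $M\colon X\times Y\to\bR$ is a
Schur multiplier if entrywise multiplication $T\mapsto M\schur T$ is a
bounded map on $\mathcal B(\ell^2(Y),\ell^2(X))$, and we write $\|M\|_\schur$
for the norm of this map. The map is idempotent when every entry of~$M$
is~$0$ or~$1$. Livshits~\cite{livshits} showed that the contractive
idempotents are the \emph{blocky} matrices, whose $1$s fill a family of
rectangles no two of which share a row or a column, and that every other
idempotent has norm at least $2/\sqrt3$. Levene~\cite{levene} found four more
gaps in the set of norms of Schur idempotents, and has recently shown that
there are no gaps beyond some point~\cite{levene2}.

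Katavolos and Paulsen~\cite{kp} asked whether the contractive Schur
idempotents generate all the others, as they do in the idempotent theorems of
Cohen and Host~\cite{cohen,host}. Building on work of Goh and
Hatami~\cite{gh}, Beke, Goh, Hatami, Jaffe and Naylor~\cite{bghjn} have now
proved this. Their theorem tolerates a small error: if $\|M\|_\schur\le\gamma$
and $M$ is entrywise within $\epsilon=2^{-32\gamma^2-5}$ of an integer
matrix~$A$, then $A$ is a finite signed sum of blocky
matrices~\cite[Section~3]{bghjn}. In other words, an error of~$\epsilon$ is
harmless for norms up to about $c\sqrt{\log(1/\epsilon)}$. Some restriction
is needed, since the adjacency matrix of the infinite hypercube is a uniform
limit of Schur multipliers without being one (see~\cite{hhh}).

We will find exactly how far the idempotent theorem extends. For a real Borel
measure $\sigma$ on $[0,1]$, let $\|\sigma\|$ be its total variation and let
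\[ \hat\sigma(n)=\int_{[0,1]}s^n\,d\sigma(s). \]
For $0<\epsilon<\frac12$, let $\omega(\epsilon)$ be the infimum of
$\|\sigma\|$ over those $\sigma$ whose odd moments
$\hat\sigma(1),\hat\sigma(3),\hat\sigma(5),\dots$ each lie within $\epsilon$
of an integer, but do not all lie within $\epsilon$ of the same integer.

\begin{thm}\label{thm:eps}
Let $0<\epsilon<\frac12$.
\begin{enumerate}
\item If $0<\gamma<\omega(\epsilon)$, then there is $L\in\bN$ so that every
integer matrix which is entrywise within $\epsilon$ of a Schur multiplier of
norm at most $\gamma$ is a signed sum of at most $L$ blocky matrices.
\item There is an integer matrix which is entrywise within $\epsilon$ of a
Schur multiplier of norm $\omega(\epsilon)$, and is not a Schur multiplier.
\item As $\epsilon\to0$, we have
\[ \omega(\epsilon)=\frac4\pi\log\frac1\epsilon
   +O\Big(\log\log\frac1\epsilon\Big). \]
The constant $4/\pi$ cannot be increased by restricting to $0$--$1$ matrices.
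\end{enumerate}
\end{thm}

So there is also a gap at infinity: the norm needed to approximate a $0$--$1$
matrix to within $\epsilon$ either stays bounded as $\epsilon\to0$, or is at
least $(\frac4\pi-o(1))\log\frac1\epsilon$. It turns out that the entries
need not be close to integers at all.

\begin{thm}\label{thm:seven}
If $1\le\gamma<7$, then there is $L\in\bN$ with the following property:
whenever $\|M\|_\schur\le\gamma$ and $|M(x,y)|\ge1$ for all $x$ and $y$, the
matrix $\sgn M$ is a signed sum of at most $L$ blocky matrices. On the other
hand, there is a matrix $M$ with $\|M\|_\schur=7$ and $|M(x,y)|\ge1$ for all
$x$ and $y$ whose sign pattern is not a Schur multiplier.
\end{thm}

In the language of communication complexity, sign matrices whose margin is at
least some constant greater than $1/7$ have deterministic protocols of
bounded cost using an equality oracle, and $1/7$ is optimal.

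Both theorems follow from a result about arbitrary rounding rules. Let
$K\subseteq\bR^d$ be compact and non-empty, let $f\colon K\to\bZ$ be
continuous, and let $\gamma=(\gamma_1,\dots,\gamma_d)\in(0,\infty)^d$. A
\emph{$(K,\gamma)$-multiplier} is a map
$M=(M_1,\dots,M_d)\colon X\times Y\to K$ with $\|M_i\|_\schur\le\gamma_i$ for
each~$i$. An \emph{obstruction} for $(K,f,\gamma)$ is a tuple
$\sigma=(\sigma_1,\dots,\sigma_d)$ of real Borel measures on $[0,1]$, with
$\|\sigma_i\|\le\gamma_i$, so that the points
\[ \hat\sigma(n)=(\hat\sigma_1(n),\dots,\hat\sigma_d(n)),\qquad
   n=1,3,5,\dots \]
all lie in $K$, and $f$ is not constant on them.

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item there is no obstruction for $(K,f,\gamma)$;
\item there is $L\in\bN$ so that for every $(K,\gamma)$-multiplier $M$, the
matrix $f\circ M$ is a signed sum of at most $L$ blocky matrices;
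\item $f\circ M$ is a Schur multiplier for every
$(K,\gamma)$-multiplier~$M$.
\end{enumerate}
\end{thm}

We do not use the theorem of~\cite{bghjn}, so the case $K\subseteq\bZ$ gives
another proof of it in qualitative form. However, our number~$L$ comes from a
compactness argument. We therefore do not improve their bound
$2^{O(\gamma^4)}$ on the number of summands for an exact idempotent.

Several of the ideas below have earlier sources. M\'ela~\cite{mela} found the
order of magnitude $\log(1/\epsilon)$ for nearly idempotent measures on
abelian groups, and the use of odd moments and of averages of Riesz products
in this context is his. Weak limits in Hilbert space are the basis of Host's
proof~\cite{host}, and alternating projections are used to similar effect in
model theory~\cite{bit,ch}. Averaging over a concentrated set of columns, and
induction on a Hilbert space radius, appear in~\cite{gh,bghjn}. Our main task
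is to extract a moment sequence from a matrix which has no symmetry, with no
loss in either the norm or the error. The argument of~\cite{bghjn} subtracts
averages from the columns, which triples the error at every step. We use
averages only to decide how to cut the matrix into pieces, and leave the
columns unchanged.

Our basic tool is the factorisation theorem of Grothendieck and Haagerup
(see~\cite[Corollary~8.8]{paulsen}): $\|M\|_\schur\le\gamma$ if and only if
there are vectors $u_x,v_y$ in a real Hilbert space with
\begin{equation}\label{eq:factor}
 M(x,y)=\langle u_x,v_y\rangle,\qquad \|u_x\|\le1,\qquad\|v_y\|\le\gamma.
\end{equation}
Taking real parts does not increase Schur norms, so Theorem~\ref{thm:eps}
also holds for approximation by complex multipliers.
\medskip

Sections~\ref{sec:graphs} and~\ref{sec:basic} contain notation and two
elementary lemmas. In Section~\ref{sec:cube} we turn an obstruction into a
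multiplier on the hypercube, and in Section~\ref{sec:calcs} we treat the
moment problems which give the constants $4/\pi$ and~$7$. The three theorems
above are proved in Section~\ref{sec:main}. We pass to continuous masas in
Section~\ref{sec:masa}, and to locally compact groups in
Section~\ref{sec:groups}.

\section{Bipartite graphs and blocky matrices}\label{sec:graphs}

We identify a $0$--$1$ matrix on $X\times Y$ with the bipartite graph in
which a row $x$ is adjacent to a column $y$ when the $(x,y)$ entry is~$1$.
Thus $C$ is blocky if and only if there are partially defined functions $p$
on~$X$ and $q$ on~$Y$ so that $x$ and $y$ are adjacent precisely when $p(x)$
and $q(y)$ are defined and equal. The rectangles $p^{-1}(t)\times q^{-1}(t)$
are the \emph{blocks} of~$C$. The zero matrix is blocky, as is any Schur
product of blocky matrices.

\begin{defn}
For an integer matrix $A$, let $\block(A)$ be the least $L$ for which
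$A=\sum_{j=1}^L\pm C_j$ with each $C_j$ blocky. If there is no such $L$, then
$\block(A)=\infty$.
\end{defn}

This quantity is subadditive, it is at least $\|A\|_\schur$, and it does not
increase when rows or columns are deleted or duplicated. If $A(x,y)=a(x)$
where $|a|\le F$, then the level sets $\{a\ge j\}$ and $\{a\le-j\}$ for
$1\le j\le F$ show that $\block(A)\le2F$.

\begin{lem}\label{lem:cover}
Suppose that the support of an integer matrix $A$ is covered by the supports
of blocky matrices $C_1,\dots,C_m$, and that the restriction $A_0$ of $A$ to
any block of any $C_j$ has $\block(A_0)\le b$. Then $\block(A)\le2^{m+1}b$.
\end{lem}
\begin{proof}
For non-empty $J\subseteq\{1,\dots,m\}$, let $C_J$ be the Schur product of
the matrices $C_j$ with $j\in J$. By inclusion--exclusion,
\[ A=\sum_J(-1)^{|J|+1}A\schur C_J. \]
On each block of $C_J$ we may write $A$ as a sum of $b$ blocky matrices minus
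a sum of $b$ blocky matrices. Taking direct sums over the blocks gives
$\block(A\schur C_J)\le2b$.
\end{proof}

\section{Basic results}\label{sec:basic}

Fix $K$, $f$ and $\gamma$ as in Theorem~\ref{thm:main}. Write $|\cdot|$ for
the Euclidean norm on $\bR^d$, and let $R=|\gamma|$. Choose $\delta>0$ so
that $|p-q|>6\delta$ whenever $p,q\in K$ and $f(p)\ne f(q)$. We extend $f$ to
the set $K_\delta=\{p\colon\dist(p,K)\le\delta\}$ by taking its value at a
nearest point of~$K$. Then
\begin{equation}\label{eq:delta}
 p,q\in K_\delta\text{ and }|p-q|\le4\delta\implies f(p)=f(q).
\end{equation}

\begin{notn}
A \emph{system} is a real Hilbert space $H$ together with a non-empty set $U$
of tuples $u=(u^1,\dots,u^d)\in H^d$ satisfying $\|u^i\|\le1$ for each~$i$.
We give $H^d$ its Hilbert space norm, and for $v,w\in H^d$ we write
\[ [v,w]=\big(\langle v^1,w^1\rangle,\dots,\langle v^d,w^d\rangle\big),
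   \qquad e(w)=\sup_{u\in U}\dist([u,w],K). \]
Since $|[u,w]|\le\|w\|$ for $u\in U$, the function $e$ is $1$-Lipschitz. Let
\[ B=\{w\in H^d\colon\|w^i\|\le\gamma_i\text{ for each }i\},\qquad
   B(\eta)=\{w\in B\colon e(w)\le\eta\}, \]
and consider the integer matrix
\[ A\colon U\times B(\delta)\to\bZ,\qquad A(u,w)=f([u,w]). \]
We call $w,w'\in B(\delta)$ \emph{twins} if $A(\cdot,w)=A(\cdot,w')$.
\end{notn}

By~\eqref{eq:delta}, two elements of $B(\delta)$ which are not twins are more
than $4\delta$ apart. By~\eqref{eq:factor}, if $M$ is a
$(K,\gamma)$-multiplier, then in some system $f\circ M$ is obtained from
$A|_{U\times B(0)}$ by deleting and duplicating rows and columns.

\begin{lem}\label{lem:ramsey}
For all $r,\kappa>0$ there is $D\in\bN$ with the following property. If
$\xi_1,\dots,\xi_D$ are vectors of norm at most $r$ in a real Hilbert space,
then there is $I\subseteq\{1,\dots,D\}$ with $|I|\ge2$ so that the mean
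$\bar\xi$ of $(\xi_i)_{i\in I}$ satisfies
\[ \frac1{|I|}\sum_{i\in I}\langle\xi_i-\bar\xi,h\rangle^2\le\kappa\|h\|^2
   \quad\text{for every vector }h. \]
\end{lem}
\begin{proof}
Fix an integer $m\ge\max\{2,(2r^2+1)/\kappa\}$. If $D$ is large enough, then
Ramsey's theorem gives a set $I$ of size $m$ and a number $a\in[0,4r^2]$ so
that $\|\xi_i-\xi_j\|^2$ is within $1/m$ of $a$ for all distinct $i,j\in I$.
Let $t_i=\langle\xi_i-\bar\xi,h\rangle$ for $i\in I$. Since $\sum t_i=0$,
\[ \Big\|\sum t_i\xi_i\Big\|^2
 =-\frac12\sum_{i\ne j}t_it_j\|\xi_i-\xi_j\|^2
 \le\frac a2\sum t_i^2+\frac1{2m}\Big(\sum|t_i|\Big)^2
 \le(2r^2+1)\sum t_i^2. \]
Now $\sum t_i^2=\langle\sum t_i\xi_i,h\rangle$, so
$\sum t_i^2\le(2r^2+1)\|h\|^2\le m\kappa\|h\|^2$.
\end{proof}

\section{Radial multipliers on the hypercube}\label{sec:cube}

In this section, $X$ and $Y$ consist of the finite subsets of $\bN$ of even
and of odd size, respectively. The distance $|x\sd y|$ from a row to a column
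is then odd. The \emph{infinite hypercube} is the bipartite graph in which
$x$ and $y$ are adjacent when $|x\sd y|=1$.

\begin{prop}\label{prop:cube}
If $\sigma$ is an obstruction for $(K,f,\gamma)$, then
\[ M_\sigma(x,y)=\hat\sigma(|x\sd y|) \]
is a $(K,\gamma)$-multiplier, and $f\circ M_\sigma$ is not a Schur
multiplier.
\end{prop}
\begin{proof}
For $0\le s\le1$, the kernel $s^{|x\sd y|}$ on the subsets of a finite set is
a tensor power of
$\left[\begin{smallmatrix}1&s\\s&1\end{smallmatrix}\right]$. It is positive
semidefinite with unit diagonal, so it has Schur norm~$1$. Integrating
against $\sigma_i$ shows that every finite submatrix of $(M_\sigma)_i$ has
norm at most $\|\sigma_i\|$, which proves the first claim.

For odd $n$, let $g(n)=f(\hat\sigma(n))$. Since
$\hat\sigma(n)\to\sigma(\{1\})\in K$, this sequence is eventually equal to
some integer $g_\infty$. It is not constant, so there is a largest odd $m$
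with $g(m)\ne g_\infty$. Fix disjoint sets $E,E'\subseteq\bN$ with $|E|=m-1$
and $|E'|=n\ge1$. Restrict $f\circ M_\sigma-g_\infty$ to the rows $x\cup E$
and the columns $y$, where $x\in X$ and $y\in Y$ are subsets of $E'$. The
result is $(g(m)-g_\infty)Q_n$, where $Q_n$ is the
$2^{n-1}\times2^{n-1}$ matrix of the $n$-dimensional cube.

The eigenvalues of the adjacency matrix of this cube are the $2^n$ values of
a sum $\zeta$ of $n$ signs. With the signs chosen uniformly at random, the
trace norm of $Q_n$ is therefore $2^{n-1}\bE|\zeta|$. The all-ones matrix of
the same size has trace norm $2^{n-1}$. By duality and H\"older's inequality,
\[ \|Q_n\|_\schur\ge\bE|\zeta|\ge
   \frac{(\bE\zeta^2)^{3/2}}{(\bE\zeta^4)^{1/2}}\ge\sqrt{n/3}. \]
As $n$ is arbitrary, $f\circ M_\sigma$ is not a Schur multiplier.
\end{proof}

\section{Calculations and estimates of obstructions}\label{sec:calcs}

The measure in our first calculation is adapted from the classical
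interpolation formula of M.~Riesz and Boas for the derivative of a function
of exponential type.

\begin{prop}\label{prop:upper}
For every $t>0$ there is a real measure $\sigma$ on $[0,1]$ with
$\|\sigma\|=t$ so that $|\hat\sigma(1)-1|$, and $|\hat\sigma(n)|$ for each odd
$n\ge3$, are at most
\[ \frac4{\pi\sinh(\pi t/4)}. \]
Consequently $\omega(\epsilon)\le\frac4\pi\log\frac1\epsilon+O(1)$.
\end{prop}
\begin{proof}
For $k\in\bZ$ let $x_k=(k+\frac12)\pi/t$. Let $\sigma$ have mass
$2(-1)^k/(tx_k^2)$ at the point $\tanh x_k$ for each $k\ge0$. Since
$\sum_{k\ge0}(k+\frac12)^{-2}=\pi^2/2$, we have $\|\sigma\|=t$.

Let $n$ be odd. On the strip $|\Im z|\le\pi/4$ we have $|\tanh z|\le1$.
Consider
\[ \frac{\tanh^nz}{z^2\cos tz} \]
on this strip. Its residue at $0$ is $1$ if $n=1$, and $0$ otherwise. Its
residue at $x_k$ is $-(-1)^k\tanh^n(x_k)/(tx_k^2)$, which is unchanged when
$k$ is replaced by $-k-1$. Hence the residues at the points $x_k$ sum to
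$-\hat\sigma(n)$.

Integrate around the rectangle with sides on $\Im z=\pm\pi/4$ and
$\Re z=\pm j\pi/t$, and let the integer $j$ tend to infinity. On the vertical
sides $|\cos tz|\ge1$, so their contribution tends to~$0$. On the horizontal
sides $|\cos tz|\ge\sinh(\pi t/4)$. The sum of all the residues thus has
modulus at most
\[ \frac2{2\pi\sinh(\pi t/4)}\int_\bR\frac{dx}{x^2+\pi^2/16}
   =\frac4{\pi\sinh(\pi t/4)}. \]
For the last claim, choose $t$ to make this equal to $\epsilon$.
\end{proof}

\begin{prop}\label{prop:lower}
The infimum defining $\omega(\epsilon)$ is attained, and as $\epsilon\to0$,
\[ \omega(\epsilon)\ge\frac4\pi\log\frac1\epsilon
   -\frac2\pi\log\log\frac1\epsilon-O(1). \]
\end{prop}
\begin{proof}
Let $\sigma$ be one of the measures in the definition of $\omega(\epsilon)$.
Multiplying $\sigma$ by an even power of $s$ shifts its odd moments and does
not increase its norm. So in computing the infimum we may insist that
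$\hat\sigma(1)$ and $\hat\sigma(3)$ have different nearest integers. The
conditions on $\sigma$ are then weak* closed, and the infimum is attained.

The limit $\sigma(\{1\})$ of the moments is within $\epsilon$ of an integer.
Let $m$ be the largest odd number for which $\hat\sigma(m)$ has a different
nearest integer from this limit, and let $\tau$ be the restriction of
$s^{m-1}\,d\sigma(s)$ to $[0,1)$. Then $\|\tau\|\le\|\sigma\|$ and
$\hat\tau(n)=\hat\sigma(n+m-1)-\sigma(\{1\})$, so
\[ |\hat\tau(1)|\ge1-2\epsilon\qquad\text{and}\qquad
   |\hat\tau(n)|\le2\epsilon\quad\text{for odd }n\ge3. \]

For $t>1$, consider the odd function
$h(z)=\sin(t\artanh z)=\sum h_nz^n$, which has $h_1=t$. We have $|h|\le1$ on
$(-1,1)$. Since $\artanh$ maps the unit disc into the strip $|\Im z|<\pi/4$,
we also have $|h|\le e^{\pi t/4}$ on the disc. Let $r=1-1/t$. By Parseval's
identity and the Cauchy--Schwarz inequality,
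\[ \sum|h_n|r^n\le e^{\pi t/4}(1-r^2)^{-1/2}\le\sqrt t\,e^{\pi t/4}. \]
It follows that
\[ \|\sigma\|\ge\Big|\int h(rs)\,d\tau(s)\Big|
   \ge(t-1)(1-2\epsilon)-2\epsilon\sqrt t\,e^{\pi t/4}. \]
Now take $t=\frac4\pi(\ell-\frac12\log\ell)$, where $\ell=\log(1/\epsilon)$.
The final term becomes $2\sqrt{t/\ell}=O(1)$, so $\|\sigma\|\ge t-O(1)$.
\end{proof}

\begin{prop}\label{prop:seven}
Among the real measures on $[0,1]$ whose odd moments all have modulus at
least~$1$ and do not all have the same sign, the least norm is~$7$.
\end{prop}
\begin{proof}
For such a measure $\sigma$ there is an odd $n$ for which $\hat\sigma(n)$ and
$\hat\sigma(n+2)$ have opposite signs. The Chebyshev polynomial $4s^3-3s$ is
bounded by $1$ on $[0,1]$, so
\[ 7\le|4\hat\sigma(n+2)-3\hat\sigma(n)|
   =\Big|\int s^{n-1}(4s^3-3s)\,d\sigma(s)\Big|\le\|\sigma\|. \]
The measure with mass $\frac{16}3$ at $\frac12$ and mass $-\frac53$ at $1$
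has norm~$7$. Its first moment is~$1$, and its other odd moments are at
most~$-1$.
\end{proof}

\begin{prop}\label{prop:variety}
Let $V\subseteq\bR^d$ be the set of common real zeros of a family of entire
functions on $\bC^d$, and let $f\colon V\to\bZ$ be continuous. If
$K\subseteq V$, then there is no obstruction for $(K,f|_K,\gamma)$, whatever
the value of~$\gamma$.
\end{prop}
\begin{proof}
Suppose that $\hat\sigma(n)\in V$ for all odd $n$. The function
$g(z)=\int_{(0,1]}s^z\,d\sigma(s)$ is bounded and holomorphic for $\Re z>0$.
If $p$ is one of the functions defining $V$, then the same is true of
$p\circ g$, and $p\circ g$ vanishes at the odd positive integers. These fail
the Blaschke condition, so $p\circ g=0$. Hence $g([1,\infty))$ is a connected
subset of $V$, and $f$ is constant on it.
\end{proof}

\section{A characterisation of the rounding rules which preserve Schur
multipliers}\label{sec:main}

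Until the proof of Theorem~\ref{thm:main} is complete, we assume that there
is no obstruction for $(K,f,\gamma)$. Constants may depend on $K$, $f$ and
$\gamma$, but never on the system. We write $[n]=\{1,\dots,n\}$, with
$[0]=\emptyset$.

The following definition records the effect of repeatedly averaging a column,
together with its earlier averages, over sets of similar columns.

\begin{defn}
Let $\eta>0$ and $n\ge0$. An \emph{$\eta$-chain of length $n$ based at} $w$
is a family $(w_S)_{S\subseteq[n]}$ in $B$, with $w_\emptyset=w$, so that for
every $j\in[n]$:
\begin{enumerate}
\item[(C1)] $|[w_S-w_{S\cup\{j\}},\,w_{S'\cup\{j\}}]|\le\eta$ for all
$S,S'\subseteq[j-1]$;
\item[(C2)] for every probability vector $(c_S)_{S\subseteq[j-1]}$,
\[ e\Big(\sum_Sc_Sw_{S\cup\{j\}}\Big)\le e\Big(\sum_Sc_Sw_S\Big)+\eta; \]
\item[(C3)] the vector $w_j:=w_{\{j\}}$ lies in $B(\delta)$, and is not a
twin of $w_i$ for any $i\in[j-1]$.
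\end{enumerate}
\end{defn}

Our assumption on obstructions is used only in the next result.

\begin{prop}\label{prop:chains}
There is an integer $N\ge1/\delta$ so that, in every system, every
$\frac1N$-chain based at a point of $B(\frac1N)$ has length less than~$N$.
\end{prop}
\begin{proof}
Suppose not. Then for each $N\ge1/\delta$ there is a system $(H_N,U_N)$
containing a $\frac1N$-chain of length $N$ based at a point of $B(\frac1N)$.
Fix a free ultrafilter $\mathcal F$ on $\bN$. Let $H$ be the ultraproduct of
the spaces $H_N$, and let $U\subseteq H^d$ consist of the classes of
sequences whose $N$th term is in $U_N$.

In the system $(H,U)$, the value of $e$ at the class of a bounded sequence is
the limit along $\mathcal F$ of its values at the terms; to see this, choose
a nearly maximising element of each $U_N$. The chains therefore give vectors
$w_S\in B$, indexed by the finite sets $S\subseteq\bN$, which satisfy (C1)
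and (C2) with $\eta=0$ for every $j$. Moreover, $w=w_\emptyset$ has $e(w)=0$.
Condition (C3) also passes to the limit, since $f$ is continuous on
$K_\delta$ and takes finitely many values.

Let $P_j$ be the orthogonal projection on $H^d$ which, in the $i$th
coordinate, projects onto the span of
$\{w^i_{S'\cup\{j\}}\colon S'\subseteq[j-1]\}$. By (C1),
\[ P_jw_S=w_{S\cup\{j\}}\quad\text{for }S\subseteq[j-1]. \]
Let $T=\lim_{\mathcal F}P_j$ in the weak operator topology. Then
$T=T_1\oplus\dots\oplus T_d$ where $0\le T_i\le I$.

Let $W$ be the closed convex hull of the vectors $w_S$, and let
$Z=\{z\in W\colon e(z)=0\}$. We claim that
\begin{equation}\label{eq:invariant}
 z\in Z\implies e(P_jz)\to0\ \text{ and }\ Tz\in Z.
\end{equation}
Indeed, given $\theta>0$, choose a finite convex combination $z'$ of the
vectors $w_S$ with $\|z-z'\|<\theta$. For all large $j$ we have $P_jz'\in W$,
and $e(P_jz')\le e(z')<\theta$ by (C2). Hence $\dist(P_jz,W)\to0$ and
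$e(P_jz)\to0$. Since $W$ is weakly closed, $Tz\in W$; and
$[u,Tz]=\lim_{\mathcal F}[u,P_jz]\in K$ for each $u\in U$. This
proves~\eqref{eq:invariant}.

In particular, $T^kw\in Z$ for all $k\ge0$. By the spectral theorem these
vectors converge in norm to some $q\in Z$ with $Tq=q$. Observe that
\begin{equation}\label{eq:fixed}
 \lim_{\mathcal F}\|q-P_jq\|^2=\|q\|^2-\langle Tq,q\rangle=0.
\end{equation}
By (C3), $q$ is a twin of at most one of the vectors $w_j=P_jw$. So we may
choose $u_j\in U$ with
\begin{equation}\label{eq:differ}
 f([u_j,P_jw])\ne f([u_j,q])\quad\text{for all but at most one }j.
\end{equation}

Let $b$ be the weak limit of $P_ju_j$ along $\mathcal F$, so that
$[b,z]=\lim_{\mathcal F}[u_j,P_jz]$ for $z\in H^d$. Then
\[ |\langle b^i,z^i\rangle|\le\lim_{\mathcal F}\|(P_jz)^i\|
   =\|T_i^{1/2}z^i\|. \]
By the Riesz representation theorem, $b^i=T_i^{1/2}a^i$ for some $a^i\in H$
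with $\|a^i\|\le1$. Let $E_i$ be the spectral measure of $T_i^{1/2}$, and let
$\sigma_i=\langle a^i,E_i(\cdot)w^i\rangle$. This is a real measure on
$[0,1]$ with $\|\sigma_i\|\le\|a^i\|\,\|w^i\|\le\gamma_i$.
By~\eqref{eq:invariant},
\[ \hat\sigma(2k+1)=[b,T^kw]=\lim_{\mathcal F}[u_j,P_jT^kw]\in K
   \quad\text{for all }k\ge0. \]
Using~\eqref{eq:fixed}, we have
\[ \hat\sigma(1)=\lim_{\mathcal F}[u_j,P_jw]\qquad\text{and}\qquad
 \lim_{k\to\infty}\hat\sigma(2k+1)=[b,q]=\lim_{\mathcal F}[u_j,q]. \]
By~\eqref{eq:differ}, $f$ takes different values at these two points. So
$\sigma$ is an obstruction, a contradiction.
\end{proof}

We now convert this into a statement about bipartite graphs. Given a system
and any function $a\colon U\to\bZ$, let $G_a$ be the graph in which a row
$u\in U$ is adjacent to a column $w\in B(\delta)$ when $A(u,w)\ne a(u)$.

\begin{prop}\label{prop:lists}
There is $L\in\bN$ so that, for every system and every $a\colon U\to\bZ$, we
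can choose sets $\alpha(u)\subseteq U$ for $u\in U$ and $\beta(w)\subseteq U$
for $w\in B(0)$, each with at most $L$ elements, so that:
\begin{enumerate}
\item every element of $\beta(w)$ is adjacent to $w$ in $G_a$; and
\item if $u$ is adjacent to $w$ in $G_a$, then
$\alpha(u)\cap\beta(w)\ne\emptyset$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $N$ be as in Proposition~\ref{prop:chains}. For $k\ge0$, let
$\eta_k=2^{-k}/N$ and
\[ W_k=\{w\in B(\eta_k)\colon\|w\|^2<4k\delta^2\}. \]
We prove the statement with $W_k$ in place of $B(0)$, and with a bound $L_k$,
by induction on $k$. This suffices, since $B(0)\subseteq W_k$ once
$4k\delta^2>R^2$. As $W_0$ is empty, we can take $L_0=0$.

Suppose that $\alpha'$ and $\beta'$ have been chosen for $W_k$. Call a
$\frac1N$-chain based at $w\in W_{k+1}$ \emph{good} if each of its vectors
$w_j$ lies in $W_k$, and every element of each $\beta'(w_j)$ is adjacent
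to~$w$. The chain of length $0$ is good. For each $w\in W_{k+1}$, fix a good
chain $(w_S)$ based at $w$ of the greatest possible length $n(w)<N$.

If $w$ has any neighbours, choose one, say $t(w)$, making the same choice for
twins. Say that $u$ \emph{misses} $w$ if $u$ is adjacent to $w$ but to none
of $w_1,\dots,w_{n(w)}$. Define
\[ \alpha(u)=\alpha'(u)\cup\{t(w)\colon u\text{ misses }w\},\qquad
   \beta(w)=\{t(w)\}\cup\bigcup_{j=1}^{n(w)}\beta'(w_j), \]
omitting $t(w)$ if $w$ has no neighbours. Then (1) holds, and
$|\beta(w)|\le1+NL_k$. If $u$ is adjacent to $w$, then either $u$ misses $w$
or $u$ is adjacent to some $w_j$, and (2) follows in both cases. It remains
to show that a row $u$ can miss only boundedly many columns, no two of which
are twins.

Choose $\kappa>0$ with
\begin{equation}\label{eq:kappa}
 \sqrt{d\kappa}\le\eta_{k+1}\qquad\text{and}\qquad
 \kappa(4^NR^2+dL_k)\le N^{-2}.
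\end{equation}
For $w\in W_{k+1}$, consider the function $e_w(c)=e(\sum_Sc_Sw_S)$ on the
simplex of probability vectors $(c_S)_{S\subseteq[n(w)]}$. It is bounded by
$R+\dist(0,K)$ and is $R$-Lipschitz for the $\ell^1$ norm. We can therefore
split $W_{k+1}$ into a bounded number of classes, in each of which $n(w)$ is
constant and any two of the functions $e_w$ differ by at most $\frac1{2N}$.

Suppose that $u$ misses sufficiently many columns, no two of which are twins.
Pass to one class, with $n(w)=n$ say, and apply Lemma~\ref{lem:ramsey} to the
vectors $(w_S)_{S\subseteq[n]}\in(H^d)^{2^n}$, which have norm at most
$2^{N/2}R$. The number of columns needed for this does not depend on $u$, $a$
or the system. We obtain a finite set $I$ of at least two of these columns.
Write $\bE$ for the average over $w\in I$, and let
\[ z_S=\bE\,w_S\in B\quad\text{for }S\subseteq[n],\qquad z=z_\emptyset. \]
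Applying the inequality of Lemma~\ref{lem:ramsey} to one coordinate at a time
gives
\begin{gather}
 \bE\,\Big|\Big[t,\sum_Sc_S(w_S-z_S)\Big]\Big|^2\le d\kappa,
 \label{eq:rows}\\
 \bE\,|[w_S-z_S,z_{S'}]|^2\le\kappa R^2\label{eq:orth}
\end{gather}
for all $t\in U$, all probability vectors $c$ and all $S,S'\subseteq[n]$.

For each $t$ and $c$, some $w\in I$ makes the quantity averaged
in~\eqref{eq:rows} at most $d\kappa$. Hence
\begin{equation}\label{eq:error}
 e\Big(\sum_Sc_Sz_S\Big)\le\max_{w\in I}e_w(c)+\eta_{k+1}.
\end{equation}
In particular, $e(z)\le2\eta_{k+1}=\eta_k$. Distinct elements of $I$ are more
than $4\delta$ apart, so
\[ \|z\|^2=\bE\|w\|^2-\frac1{2|I|^2}\sum_{w,w'\in I}\|w-w'\|^2
   <4(k+1)\delta^2-4\delta^2. \]
Thus $z\in W_k$, and $\beta'(z)$ is defined. By~\eqref{eq:rows} with $t=u$,
together with~\eqref{eq:delta}, we have $A(u,z)=A(u,w)$ for some $w\in I$. So
$u$ is adjacent to~$z$.

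By~\eqref{eq:kappa}, \eqref{eq:rows} and~\eqref{eq:orth}, there is a single
$w\in I$ with
\begin{equation}\label{eq:typical}
 \sum_{S,S'\subseteq[n]}|[w_S-z_S,z_{S'}]|^2
 +\sum_{t\in\beta'(z)}|[t,w-z]|^2\le N^{-2}.
\end{equation}
Extend the chain based at this $w$ by setting $w_{S\cup\{n+1\}}=z_S$ for
$S\subseteq[n]$. We check the conditions for $j=n+1$. Condition (C1) follows
from~\eqref{eq:typical}. Condition (C2) follows from~\eqref{eq:error}, since
$I$ lies in one class and $\eta_{k+1}\le\frac1{2N}$. Condition (C3) holds
because $u$ is adjacent to $z$ but to none of $w_1,\dots,w_n$. Finally, if
$t\in\beta'(z)$, then $A(t,w)=A(t,z)\ne a(t)$ by~\eqref{eq:typical}
and~\eqref{eq:delta}, so $t$ is adjacent to~$w$. We have found a good chain
of length $n(w)+1$ based at $w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{prop:cube}.
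Assume (1), and let $\lambda=2\delta/\sqrt d$ and $F=\max|f|$. We show by
induction on $k$ that there are constants $b_k$ so that, in every system,
\[ \block(A|_{U\times V})\le b_k \]
whenever $V\subseteq B(0)$ and there is $c\in H^d$ with
$\|w-c\|^2<k\lambda^2$ for all $w\in V$. Taking $c=0$ and $k\lambda^2>R^2$
then gives~(2). If $k=0$, then $V$ is empty and we can take $b_0=0$.

Suppose that $\|w-c\|^2<(k+1)\lambda^2$ for all $w\in V$. For each $u\in U$,
it follows from~\eqref{eq:delta} that $A(u,w)$ has the same value for all
$w\in V$ with $|[u,w-c]|\le2\delta$. Call this value $a(u)$, and put $a(u)=0$
if there is no such~$w$.

If $t\in U$ is adjacent in $G_a$ to $w\in V$, then $|[t,w-c]|>2\delta$, so
$w$ belongs to one of the $2d$ sets
\[ V(t,i,\pm)=\{w\in V\colon\pm\langle t^i,w^i-c^i\rangle>\lambda\}. \]
Let $h\in H^d$ have $i$th coordinate $\pm t^i$ and all other coordinates
zero. For $w\in V(t,i,\pm)$,
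\[ \|w-(c+\lambda h)\|^2\le\|w-c\|^2-2\lambda^2+\lambda^2<k\lambda^2. \]
So the inductive hypothesis applies to $V(t,i,\pm)$. The matrix
$A'(u,w)=A(u,w)-a(u)$ therefore has block complexity at most $b_k+2F$ on
$U\times V(t,i,\pm)$.

Take $\alpha$, $\beta$ and $L$ from Proposition~\ref{prop:lists}, and
enumerate each of the sets $\alpha(u)$ and $\beta(w)$. For $p,q\in[L]$,
$i\in[d]$ and a choice of sign, consider the graph on $U\times V$ in which
$u$ is adjacent to $w$ when the $p$th element of $\alpha(u)$ and the $q$th
element of $\beta(w)$ exist and are the same row $t$, and
$w\in V(t,i,\pm)$. This graph is blocky, and its block labelled by $t$ lies
in $U\times V(t,i,\pm)$. By Proposition~\ref{prop:lists}, these $2dL^2$
graphs cover the support of $A'$ on $U\times V$. By Lemma~\ref{lem:cover}, we
can take
\[ b_{k+1}=2F+2^{2dL^2+1}(b_k+2F).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:eps} and~\ref{thm:seven}]
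The entries of a Schur multiplier are bounded by its norm, and so are the
moments of a measure on $[0,1]$. For Theorem~\ref{thm:eps}, take $d=1$ and
\[ K=\{p\in[-\gamma,\gamma]\colon\dist(p,\bZ)\le\epsilon\}, \]
and let $f(p)$ be the integer nearest to~$p$. By
Proposition~\ref{prop:lower}, an obstruction exists if and only if
$\gamma\ge\omega(\epsilon)$. Theorem~\ref{thm:main} now gives (1). It also
gives an example for (2) of norm at most $\omega(\epsilon)$, and by (1) the
norm cannot be smaller. The estimate in (3) follows from
Propositions~\ref{prop:upper} and~\ref{prop:lower}. For the measure of
Proposition~\ref{prop:upper}, the matrix $f\circ M_\sigma$ is the infinite
hypercube itself, which proves the assertion about $0$--$1$ matrices.

Theorem~\ref{thm:seven} follows in the same way from
Proposition~\ref{prop:seven}, with $K=[-\gamma,-1]\cup[1,\gamma]$ and
$f=\sgn$.
\end{proof}

Proposition~\ref{prop:variety} gives a conclusion with no restriction on
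norms.

\begin{cor}
Let $V\subseteq\bR^d$ be a real algebraic set, and let
$M\colon X\times Y\to V$ be a map whose coordinates are Schur multipliers. If
$V_0$ is open and closed in $V$, then the indicator function of $M^{-1}(V_0)$
is a Schur idempotent. In particular, if a real matrix $M$ is invertible in
the algebra of Schur multipliers, then $\sgn M$ and the entrywise modulus
$|M|$ are Schur multipliers.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:variety}, taking $K$
to be the closure of the range of $M$ and $f$ to be the indicator function of
$V_0$. For the last assertion, the pair $(M,1/M)$ takes values in the
hyperbola $\{(p,q)\colon pq=1\}$, and $|M|=M\schur\sgn M$.
\end{proof}

\begin{ques}
How large must $L$ be in Theorem~\ref{thm:eps}? If
$\gamma\le\frac12\omega(\epsilon)$, is the Schur norm of the integer matrix
at most a constant multiple of $\gamma$?
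\end{ques}

\section{Normal masa bimodule maps}\label{sec:masa}

Let $(X,\mu)$ be a standard finite measure space, and let
$\mathcal D=L^\infty(X,\mu)$ act on $\mathcal H=L^2(X,\mu)$. A bounded normal
$\mathcal D$-bimodule map $\Phi$ on $\mathcal B(\mathcal H)$ multiplies
integral kernels by a symbol $\phi(x,y)=\langle u(x),v(y)\rangle$. Here
$u,v\colon X\to\ell^2$ are Borel maps, which may be chosen with
$\|u(x)\|\le1$ and $\|v(y)\|\le\|\Phi\|$. The symbol is determined marginally
almost everywhere, that is, up to the removal of a null set of rows and a
null set of columns; see~\cite{kp} and~\cite[Section~7]{levene}.

\begin{cor}
Suppose that there is no obstruction for $(K,f,\gamma)$, and let $L$ be as in
Theorem~\ref{thm:main}. Let $\Phi_1,\dots,\Phi_d$ be normal
$\mathcal D$-bimodule maps with $\|\Phi_i\|\le\gamma_i$, whose joint symbol
$\phi=(\phi_1,\dots,\phi_d)$ lies in $K$ marginally almost everywhere. Then
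$f\circ\phi$ is the symbol of a signed sum of at most $L$ contractive normal
idempotent $\mathcal D$-bimodule maps.
\end{cor}
\begin{proof}
Discard a null set and regard $\ell^2$ as a real Hilbert space, so that
$\phi(x,y)=[u(x),v(y)]\in K$ everywhere. By separability, there is a
countable partition of $X$ into non-empty Borel sets $X_j$, on each of which
the ranges of $u$ and $v$ have diameter at most $\delta/(1+R)$. Then $\phi$
varies by at most $\delta$ on $X_j\times X_k$, so $f\circ\phi$ is constant
there.

Choose $x_j\in X_j$, and apply Theorem~\ref{thm:main} to the
$(K,\gamma)$-multiplier $[\phi(x_j,x_k)]_{j,k}$. Each of the resulting blocky
matrices, extended to be constant on the sets $X_j\times X_k$, is the symbol
of a map $T\mapsto\sum_mP_mTQ_m$, where $(P_m)$ and $(Q_m)$ are two sequences
of mutually orthogonal projections in $\mathcal D$. Such a map is a
contractive normal idempotent $\mathcal D$-bimodule map.
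\end{proof}

\section{Fourier--Stieltjes algebras}\label{sec:groups}

Let $G$ be a locally compact group, and let $B(G)$ be the algebra of
coefficients of its continuous unitary representations. The Cohen--Host
theorem~\cite{cohen,host} says that an integer-valued element of $B(G)$ is a
finite integer combination of indicator functions of open cosets. Carenini
has obtained a quantitative version allowing an error of $2^{-32\gamma^2-5}$;
see~\cite[Section~4]{bghjn} for the case of finite groups. We show that the
exact range of validity is the same as for Schur multipliers. Here the
symmetry allows us to replace chains by a semigroup of weak limits, as in
Host's proof.

\begin{thm}\label{thm:groups}
If there is no obstruction for $(K,f,\gamma)$, then for every locally compact
group $G$ and every $\phi\colon G\to K$ with $\|\phi_i\|_{B(G)}\le\gamma_i$
for each $i$, the function $f\circ\phi$ is a finite integer combination of
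indicator functions of open cosets. If there is an obstruction, then there is
such a $\phi$ on a countable abelian group $G$ with $f\circ\phi\notin B(G)$.
\end{thm}
\begin{proof}
Suppose first that $\sigma$ is an obstruction. Let $G$ be the group of finite
subsets of $\bN$ of even size, under symmetric difference, and let
$\phi(x)=\hat\sigma(|x\sd\{1\}|)$. Since $x\mapsto s^{|x|}$ is positive
definite on the group of all finite subsets of $\bN$, we have
$\|\phi_i\|_{B(G)}\le\|\sigma_i\|$. If $f\circ\phi$ were in $B(G)$, then
$f(\phi(x\sd y))$ would be a Schur multiplier. After relabelling the columns
this matrix is $f\circ M_\sigma$, contrary to Proposition~\ref{prop:cube}.

Now suppose that there is no obstruction. Write $\phi(g)=[u,\pi(g)v]$, where
$\pi$ is a strongly continuous orthogonal representation on a real Hilbert
space $H$, acting coordinatewise on $H^d$, and where $\|u^i\|\le1$ and
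$\|v^i\|\le\gamma_i$. The weak operator closure $\mathcal S$ of $\pi(G)$ is a
compact semigroup of contractions which is closed under adjoints. Let
$W=\{sv\colon s\in\mathcal S\}$. Then $[u,sw]\in K$ for all $s\in\mathcal S$
and $w\in W$.

For $w,w'\in W$, write $w\sim w'$ if $f([u,\pi(g)w])=f([u,\pi(g)w'])$ for
every $g\in G$. Taking weak limits shows that $w\sim w'$ implies
$sw\sim sw'$ for $s\in\mathcal S$. By~\eqref{eq:delta}, $w\sim w'$ whenever
$\|w-w'\|\le\delta$. Hence $G_w=\{g\colon\pi(g)w\sim w\}$ is an open subgroup
of~$G$.

For $s\in\mathcal S$, let $p_s\in\mathcal S$ be the strong limit of
$(s^*s)^k$. This is the projection onto the space of vectors whose norm is
preserved by~$s$. By the polar decomposition of $s$ and the spectral theorem
for $|s|$, the points $[u,\pi(g)s(s^*s)^kw]\in K$, for $k\ge0$, are the odd
moments of a tuple of measures of norms at most $\gamma_1,\dots,\gamma_d$.
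Since there is no obstruction, $f$ is constant on these points. Letting
$k\to\infty$ gives
\begin{equation}\label{eq:isom}
 sw\sim sp_sw\quad\text{for all }s\in\mathcal S\text{ and }w\in W.
\end{equation}

Let $\mathcal F$ and $\mathcal F'$ be ultrafilters on the set $G$ which
contain the same open cosets. Let $s$ and $t$ be the weak operator limits of
$\pi(g)$ along $\mathcal F$ and $\mathcal F'$, and put $p=p_s$ and $q=p_t$.
For $w\in W$ we have $\|spw\|=\|pw\|$, so $\pi(g)pw\to spw$ in norm along
$\mathcal F$. The set $\{g\colon\pi(g)pw\sim spw\}$ therefore belongs to
$\mathcal F$. It is a coset of $G_{pw}$, so it also belongs to $\mathcal F'$,
and hence $tpw\sim spw$. By~\eqref{eq:isom} and symmetry,
\[ sw\sim tpw\qquad\text{and}\qquad tw\sim sqw\qquad\text{for all }w\in W. \]
It follows that $sv\sim s(qp)^kv$ and $tv\sim t(pq)^kv$ for every $k$. By von
Neumann's alternating projection theorem, $(qp)^k$ and $(pq)^k$ converge
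strongly to $r=p\wedge q\in\mathcal S$. Thus
\[ sv\sim srv\sim tprv=trv\sim tv. \]
In particular $f([u,sv])=f([u,tv])$, so $f\circ\phi$ has the same limit along
$\mathcal F$ and~$\mathcal F'$.

The continuous extension of $f\circ\phi$ to the space of ultrafilters on $G$
therefore factors through the Stone space of the Boolean algebra generated by
the open cosets. So each of the finitely many level sets of $f\circ\phi$ lies
in this Boolean algebra. A non-empty intersection of two open cosets is an
open coset, so the conclusion follows by inclusion--exclusion.
\end{proof}

In particular, $\omega(\epsilon)$ and $7$ are the exact thresholds for
rounding and for taking signs in the class of Fourier--Stieltjes algebras.

\end{document}
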